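\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\rk}{rank}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calS}{\mathcal{S}}

\title[On Approximate Interval Decomposability]{On Approximate Interval Decomposability of 2D Persistence Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

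\begin{abstract}
Whether a $2$D persistence module is a direct sum of interval modules can be decided in polynomial time, but an arbitrarily small perturbation destroys this property. For noisy data, the relevant quantity is the interleaving distance $\delta(M)$ from a module $M$ to the class of interval-decomposable modules. We show that, over every field, it is NP-hard to approximate $\delta$ within any constant factor, already for the reduced $0$th homology of bifiltered graphs. The hardness persists if intervals are relaxed to summands of any bounded pointwise dimension. Under a standard complexity assumption, it extends to a power of the logarithm of the input size. The proof constructs modules for which $\delta$ is proportional to the logarithm of a chromatic number. On a class of modules containing all our hard instances, we also give an approximation algorithm with logarithmic ratio. Finally, we show that a direct summand of a nearly interval-decomposable module can be arbitrarily far from interval-decomposable.
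\end{abstract}

\maketitle

\section{Introduction}

One-parameter persistent homology rests on two facts: a persistence module splits into intervals, and these intervals move only slightly when the input is perturbed. With two parameters the first fact fails, and the indecomposable modules admit no comparable description \cite{CZ}. The interval-decomposable modules are those for which a barcode in the usual sense survives. Asashiba, Buchet, Escolar, Nakashima and Yoshiwaki \cite{ABENY} asked how to recognize them. They gave a criterion in terms of multiplicities of summands, which applies to decomposability into any finite set $\calS$ of indecomposables. Polynomial-time methods for the exact problem are now available \cite{DJK,DL}; see also \cite{CIK}.

An exact test says little about a module that is known only up to noise. Indecomposables are dense among finitely presented $2$D modules in the interleaving distance \cite{BS}, and several standard random bifiltrations fail to be interval-decomposable with probability tending to one \cite{AKS}. This leads to the question that we study here:
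\begin{quote}
Given a $2$D persistence module $M$, can one efficiently tell whether $M$ is close to an interval-decomposable module or far from all of them?
\end{quote}
We write $\delta(M)$ for the interleaving distance from $M$ to the class of interval-decomposable modules.

Our main result, Theorem~\ref{thm:hard}, is a negative answer. Over every field, approximating $\delta$ within any constant factor is NP-hard. In fact, for all constants $C$ and $k$, it is NP-hard to distinguish modules with $\delta(M)\le c$ from those for which every module within distance $Cc$ has an indecomposable summand of pointwise dimension greater than $k$. Here $c$ depends only on $C$ and $k$. So the difficulty cannot be avoided by enlarging the set of intervals to another set $\calS$ of small indecomposables. Theorem~\ref{thm:polylog} raises the factor to $(\log\|M\|)^{\gamma}$ for every $\gamma<1/8$, where $\|M\|$ is the input size, unless NP has randomized quasi-polynomial algorithms.

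In Section~\ref{sec:criterion}, we translate approximate decompositions into systems of idempotents. For modules that we call well separated, Theorem~\ref{thm:criterion} then gives a criterion by linear equations that determines $\delta(M)$ up to a factor $2\lceil\log_2 r\rceil$, where $r$ is the largest pointwise dimension.

Section~\ref{sec:construction} contains the algebraic core of the paper. With an acyclic quiver $Q$ of sufficiently large girth we associate a well separated module, which is the reduced $0$th homology of a bifiltered graph. Theorem~\ref{thm:chromatic} shows that $\delta$ of this module is $\log\chi(Q)$ up to absolute constants, where $\chi$ is the chromatic number. In Subsection~\ref{subsec:example}, the same construction gives modules $M$, $M'$ with $\delta(M\oplus M')\le 6$ and $\delta(M)$ arbitrarily large.

In Section~\ref{sec:complexity}, we turn the criterion into Algorithm~\ref{alg:main} and prove the hardness theorems. Under the complexity assumption above, the best polynomial-time approximation ratio for well separated modules thus lies between two powers of $\log\|M\|$.

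We mention the closest earlier results. Bjerkevik, Botnan and Kerber \cite{BBK} proved that, over a finite field, the interleaving distance between two \emph{given} $2$D modules is NP-hard to approximate within a factor less than $3$. Their basic instances are interval-decomposable, so they have $\delta=0$, and our reduction uses a different mechanism. We do borrow from them the idea of placing independent constraints along an antidiagonal. Bjerkevik \cite{Bj} used morphisms from $M$ to its shifts to define the $\epsilon$-pruning of $M$, which is a $2r\epsilon$-refinement of every module $\epsilon$-interleaved with $M$. Our algorithm uses the same morphisms. It treats a smaller class of modules and looks for only one nearby decomposition, and in return it loses a factor logarithmic in $r$. Approximations by intervals or rectangles in other senses are studied in \cite{AENY,DX,LCB}. We know of no earlier hardness result for $\delta$.

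\section{Background}
\label{sec:background}

\subsection{Persistence modules and interleavings}

We fix an arbitrary field $K$. Logarithms are to base $2$. For $p\in\bbR^2$ and $t\in\bbR$, we abbreviate $p+(t,t)$ to $p+t$.

A \emph{persistence module} is a functor $M$ from the poset $\bbR^2$ to finite-dimensional $K$-vector spaces. Its \emph{thickness} is $\sup_p\dim M(p)$. Every persistence module is a direct sum of indecomposables \cite{BCB}. An \emph{interval} is a nonempty convex connected subset $I$ of the poset $\bbR^2$. The \emph{interval module} $K_I$ has $K$ on $I$, identity maps within $I$, and $0$ elsewhere. A module is \emph{interval-decomposable} if it is isomorphic to a direct sum of interval modules.

Write $M[\epsilon]$ for the module $p\mapsto M(p+\epsilon)$. An \emph{$\epsilon$-interleaving} is a pair of morphisms $f\colon M\to N[\epsilon]$ and $g\colon N\to M[\epsilon]$ whose two composites are the transition morphisms $M\to M[2\epsilon]$ and $N\to N[2\epsilon]$. Modules that are $\epsilon$-interleaved are $\epsilon'$-interleaved for all $\epsilon'\ge\epsilon$. The \emph{interleaving distance} $d_I(M,N)$ is the infimum of such $\epsilon$; see \cite{Les}.

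\begin{definition}[Distance to interval-decomposability]
For a persistence module $M$, set
\[
\delta(M)=\inf\{d_I(M,N)\mid N\text{ is interval-decomposable}\}.
\]
An algorithm \emph{approximates $\delta$ within a factor $\alpha$} if it returns a number $D$ such that $\delta(M)\le D\le\alpha\,\delta(M)$.
\end{definition}

As in \cite{ABENY}, the input to an algorithm is a representation of an equioriented commutative grid, given by all its matrices. We take the vertex set to be $\{0,\dots,m-1\}^2$. We extend the representation to $\bbR^2$ by $M(p)=M(\lfloor p\rfloor)$ on $[0,m)^2$ and by $0$ elsewhere, and call the result a \emph{grid module}. Its \emph{size} $\|M\|$ is $m^2$ plus the total dimension of the representation.

\subsection{Modules of interest}

We shall work with representations of the grid in which all maps are surjective. They are conveniently described by their kernels.

\begin{definition}[Relation system]
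Let $V$ be a vector space of dimension $r\ge1$. A \emph{relation system} on $V$ is an increasing family of subspaces $R=(R_p)_{p\in\bbZ_{\ge0}^2}$ such that $R_{(0,0)}=0$ and, for some $m$, we have $R_p=V$ whenever a coordinate of $p$ is at least $m$. For real $p\ge(0,0)$ we put $R_p=R_{\lfloor p\rfloor}$. The grid module $M_R$ has $M_R(p)=V/R_p$ for $p\ge(0,0)$, with the natural maps, and is $0$ elsewhere.
\end{definition}

For an integer $t\ge0$, let
\[
\End_t(R)=\{u\in\End_K(V)\mid uR_p\subseteq R_{p+t}\text{ for all }p\in\bbZ_{\ge0}^2\}.
\]
These are linear spaces that increase with $t$, contain $1$, and satisfy
\[
\End_s(R)\End_t(R)\subseteq\End_{s+t}(R).
\]

\begin{definition}[Well separated module]
\label{def:separated}
Let $\Delta\ge0$ be an integer. We call $M_R$ \emph{$\Delta$-separated} if $R_{(2\Delta,2\Delta)}=0$ and there are a point $q\in\bbZ_{\ge0}^2$ and integers $s_1,\dots,s_r\ge0$ with
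\[
\dim R_{q+s_a}=\dim R_{q+s_a+\Delta}=a\qquad(1\le a\le r).
\]
The spaces $F_0=0$ and $F_a=R_{q+s_a}$ form a complete flag of $V$, called a \emph{$\Delta$-separating flag}. We call $M_R$ \emph{well separated} if it is $\Delta$-separated for some $\Delta>2\delta(M_R)$.
\end{definition}

Thus nothing dies close to the origin, and on one diagonal line the bars end at times that are further apart than the noise level.

\subsection{Graph coloring}

For a graph or quiver $G$, let $\chi(G)$ be the chromatic number of the underlying graph. The \emph{girth} is the length of a shortest cycle in that graph. We use the following three results.

\begin{theorem}[Krokhin, Opr\v{s}al, Wrochna and \v{Z}ivn\'y \cite{KOWZ}]
\label{thm:KOWZ}
For every fixed $\kappa\ge4$, it is NP-hard to distinguish graphs with $\chi\le\kappa$ from graphs with $\chi\ge\binom{\kappa}{\lfloor\kappa/2\rfloor}$.
\end{theorem}

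\begin{theorem}[Khot and Ponnuswami \cite{KP}]
\label{thm:KP}
For every $\eta>0$, approximating the chromatic number of an $n$-vertex graph within the factor $n/2^{(\log n)^{3/4+\eta}}$ is NP-hard under randomized quasi-polynomial-time reductions.
\end{theorem}

\begin{theorem}[{Kun \cite[Theorem~1]{Kun}}]
\label{thm:Kun}
For fixed $g$ and $b$, a graph $G$ can be transformed in polynomial time into a graph $G'$ of girth greater than $g$ such that, for every $b'<b$, the graph $G'$ is $b'$-colorable if and only if $G$ is.
\end{theorem}

The last statement is Kun's theorem applied to an orientation of $G$, with complete graphs as targets. We also need a version in which the girth grows. The following is the standard random construction going back to Erd\H{o}s \cite{Erd} (see also \cite{FV}). We include the proof in order to record the size bound.

\begin{lemma}
\label{lem:girth}
Given a graph $G$ on $n\ge2$ vertices and $g\ge3$, one can construct in randomized time $n^{O(g)}$ a graph $G'$ of girth greater than $g$ such that $\chi(G')=\chi(G)$ with probability at least $4/5$.
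\end{lemma}

\begin{proof}
Replace each vertex of $G$ by a fiber of $\mu=g(24n^3)^g$ vertices. Join each pair of vertices lying over an edge of $G$ independently with probability $24n^2/\mu$. The expected number of cycles of length at most $g$ is at most $\sum_{\ell=3}^g(24n^3)^\ell\le\mu$. Hence there are at most $10\mu$ such cycles with probability at least $9/10$.

Let $X$ and $Y$ be subsets of adjacent fibers, each of size at least $\mu/n$. The expected number of edges between them is at least $24\mu$. By the Chernoff bound, there are fewer than $12\mu$ with probability at most $e^{-3\mu}$. Since $n^24^{\mu}e^{-3\mu}<1/10$, all such pairs span at least $12\mu$ edges with probability at least $9/10$.

As long as there is a cycle of length at most $g$, delete one of its edges, and call the result $G'$. Clearly $\chi(G')\le\chi(G)\le n$. If both events above occur, every pair $X,Y$ still spans an edge. Take a proper coloring of $G'$ with $\chi(G')$ colors, and give each vertex of $G$ a most frequent color of its fiber. This is a proper coloring of $G$.
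\end{proof}

\section{Determining approximate decomposability}
\label{sec:criterion}

Throughout this section, $R$ is a relation system on a space $V$ of dimension $r$, and $M=M_R$. We first show that a decomposition of any nearby module leaves a trace in $\End_K(V)$.

\begin{lemma}
\label{lem:idempotents}
Suppose that $R_{(4\epsilon,4\epsilon)}=0$ and that $M$ is $\epsilon$-interleaved with $N=\bigoplus_iN_i$, where each $N_i$ has thickness at most $k$. Then $1\in\End_K(V)$ is a finite sum of orthogonal idempotents of rank at most $k$ that lie in $\End_{\lfloor2\epsilon\rfloor}(R)$.
\end{lemma}

\begin{proof}
Let $(f,g)$ be the interleaving and let $\rho_i\colon N\to N$ be the projection onto $N_i$. Put
\[
\varphi_i=g[\epsilon]\circ\rho_i[\epsilon]\circ f\colon M\to M[2\epsilon].
\]
The spaces of $M$ at $(0,0)$, $(2\epsilon,2\epsilon)$ and $(4\epsilon,4\epsilon)$ all equal $V$. Let $\pi_i\in\End_K(V)$ be the component of $\varphi_i$ at $(0,0)$. It factors through $N_i(\epsilon,\epsilon)$, so it has rank at most $k$ and vanishes for all but finitely many $i$. The interleaving identity gives $\sum_i\pi_i=1$.

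By naturality, the component of $\varphi_i$ at any $p\ge(0,0)$ is induced by $\pi_i$. For integral $p$, this gives $\pi_iR_p\subseteq R_{p+2\epsilon}=R_{p+\lfloor2\epsilon\rfloor}$. It also shows that $\pi_i\pi_j$ is the component at $(0,0)$ of $\varphi_i[2\epsilon]\circ\varphi_j$. In this composite, $\rho_j$ and $\rho_i$ are separated by the transition morphism of $N$, which preserves the summands. Hence $\pi_i\pi_j=0$ for $i\ne j$, and $\pi_i=\pi_i\sum_j\pi_j=\pi_i^2$.
\end{proof}

For $k=1$ we need a converse.

\begin{lemma}
\label{lem:converse}
Suppose that $1=\pi_1+\dots+\pi_r$, where each $\pi_i\in\End_t(R)$ has rank at most one. Then $M$ is $t$-interleaved with $\bigoplus_{i=1}^rK_{I_i}$, where
\[
I_i=\{p\ge(0,0)\mid\pi_iR_p=0\}.
\]
In particular, $\delta(M)\le t$.
\end{lemma}

\begin{proof}
The $r$ images $\Image\pi_i$ span $V$. So they are independent lines, and the $\pi_i$ are the associated projections. The relation system $R'_p=\bigoplus_i\pi_iR_p$ satisfies $R_p\subseteq R'_p\subseteq R_{p+t}$. Therefore the identity of $V$ induces a $t$-interleaving between $M_R$ and $M_{R'}\cong\bigoplus_iK_{I_i}$. Each $I_i$ is a downward closed subset of the quadrant containing the origin, and hence an interval.
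\end{proof}

The rank conditions in Lemma~\ref{lem:converse} are not linear. Once a flag is fixed, they can be traded for linear conditions at a logarithmic cost.

\begin{lemma}
\label{lem:bisect}
Let $0=F_0\subset\dots\subset F_r=V$ be a complete flag. Suppose that for each $0<a<r$ there is a projection $P_a\in\End_\tau(R)$ with image $F_a$. Then $1$ is a sum of $r$ elements of $\End_{\tau\lceil\log r\rceil}(R)$ of rank at most one.
\end{lemma}

\begin{proof}
We build a binary tree whose nodes are tuples $(a,b,X,Y)$ with $0\le a<b\le r$ and $X,Y\in\End_K(V)$. The root is $(0,r,1,1)$. A node with $b=a+1$ is a leaf. Any other node has the two children
\begin{equation}
\label{eq:children}
(a,\,c,\,X,\,P_cY)\quad\text{and}\quad(c,\,b,\,X(1-P_c),\,Y),\qquad c=\lfloor(a+b)/2\rfloor.
\end{equation}
By induction, every node satisfies $XF_a=0$ and $YV\subseteq F_b$. So $\rk XY\le1$ at each of the $r$ leaves. The products $XP_cY$ and $X(1-P_c)Y$ of the two children add up to the product $XY$ of their parent. Hence the products at the leaves add up to $1$. Each of them has at most $\lceil\log r\rceil$ factors of the form $P_c$ or $1-P_c$, all of which lie in $\End_\tau(R)$.
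\end{proof}

\begin{theorem}
\label{thm:criterion}
Let $(F_a)$ be a $\Delta$-separating flag of $M$, where $\Delta>2\delta(M)$. Let $\tau\ge0$ be the least integer such that $\End_\tau(R)$ contains a projection onto $F_a$ for every $a$. Then
\[
\tau/2\le\delta(M)\le\tau\lceil\log r\rceil.
\]
\end{theorem}

\begin{proof}
Choose $\epsilon>\delta(M)$ so close to $\delta(M)$ that $2\epsilon\le\Delta$ and $\lfloor2\epsilon\rfloor=\lfloor2\delta(M)\rfloor$. Lemma~\ref{lem:idempotents} gives orthogonal rank-one idempotents $\pi_1,\dots,\pi_r\in\End_{\lfloor2\epsilon\rfloor}(R)$ with sum $1$. Since $F_a=R_{q+s_a}=R_{q+s_a+\Delta}$, each $\pi_i$ preserves $F_a$. So $F_a$ is the sum of some of the lines $\Image\pi_i$, and the sum of the corresponding $\pi_i$ is a projection onto $F_a$. Thus $\tau$ exists and $\tau\le2\delta(M)$. The other inequality follows from Lemmas~\ref{lem:bisect} and~\ref{lem:converse}.
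\end{proof}

\section{Modules associated with sparse quivers}
\label{sec:construction}

In this section we construct modules for which $\delta$ measures a chromatic number.

\subsection{The construction}

\begin{definition}[Sparse quiver]
Let $L\ge1$ be an integer. A finite nonempty quiver $Q=(Q_0,Q_1)$ is \emph{$L$-sparse} if it has no oriented cycle and if, for all vertices $z$ and $y$, there is at most one path from $z$ to $y$ of length at most $2L$.
\end{definition}

A graph of girth greater than $4L$ becomes an $L$-sparse quiver when its edges are oriented according to any total order on the vertices.

Fix an $L$-sparse quiver $Q$, a nonzero finite-dimensional vector space $E$, and $\theta\in\End_K(E)$. The main case is $E=K$ and $\theta=1$. Write $d(z,y)\in\bbZ_{\ge0}\cup\{\infty\}$ for the length of a shortest path from $z$ to $y$. Number the vertices $z_1,\dots,z_n$ so that each arrow goes from an earlier vertex to a later one.

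Let $V=E^{Q_0}$. We write $f_z\in E$ for the components of $f\in V$, and $u_{zy}\in\End_K(E)$ for the blocks of $u\in\End_K(V)$, so that $(uf)_z=\sum_yu_{zy}f_y$. We say that $u$ has \emph{range $t$} if $u_{zy}=0$ whenever $d(z,y)>t$. Such a $u$ is block triangular: it preserves the space $F_a$ of vectors supported on $z_1,\dots,z_a$. If $u$ and $u'$ have ranges $t$ and $t'$, then $uu'$ has range $t+t'$. If moreover $t+t'\le2L$, then sparseness gives
\begin{equation}
\label{eq:mult}
(uu')_{zz}=u_{zz}u'_{zz},\qquad (uu')_{xy}=u_{xx}u'_{xy}+u_{xy}u'_{yy}
\end{equation}
for every vertex $z$ and every arrow $x\to y$.

Put $\Delta=2L+3$. We define three kinds of increasing chains of subspaces of $V$, indexed by the integers $s\ge0$.
\begin{itemize}
\item For each vertex $y$, let $A^y_s=V$ if $s>L$, and otherwise
\[
A^y_s=\{f\mid f_z=0\text{ whenever }d(z,y)>s\}.
\]
\item For each arrow $x\to y$, let $B^{xy}_s=V$ if $s>L$, and otherwise
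\[
B^{xy}_s=\{f\mid f_z=0\text{ whenever }d(z,y)>s+1,\text{ and }f_x+\theta f_y=0\}.
\]
\item Let $C_s=F_a$, where $a=\min\{n,\lfloor s/(\Delta+1)\rfloor\}$.
\end{itemize}
The last chain serves only to make the module well separated. List all chains as $U^1,\dots,U^J$, and set
\[
T=(n+2)(\Delta+1),\qquad q_j=(jT,\,(J+1-j)T),\qquad m=(J+1)T.
\]
Define a relation system by $R_p=V$ if a coordinate of $p$ is at least $m$, and otherwise by
\[
R_p=\sum_{j,\ s\ge0\,:\ q_j+s\le p}U^j_s.
\]
We denote $M_R$ by $M(Q,L,\theta)$, or by $M(Q,L)$ in the main case. The spacing of the points $q_j$ ensures that
\begin{equation}
\label{eq:lines}
R_{(2\Delta,2\Delta)}=0\qquad\text{and}\qquad R_{q_j+s}=U^j_s\quad(0\le s<T).
\end{equation}

\begin{remark}
\label{rem:graph}
In the main case, let $(e_z)$ be the standard basis of $V$. Each $U^j_s$ is spanned by vectors of the forms $e_z$ and $e_y-e_x$. Start with the vertex set $Q_0\cup\{*\}$ at grade $(0,0)$. For $s<T$ and each such spanning vector of $U^j_s$, add at grade $q_j+s$ an edge joining $z$ to $*$, respectively $x$ to $y$. Also join all vertices to $*$ at the grades $(m,0)$ and $(0,m)$. Parallel edges may be subdivided. The reduced $0$th homology of this bifiltered graph is $M(Q,L)$. In the bases given by the components not containing $*$, its matrices have entries $0$ and $1$. They can be written down in time polynomial in $n$ and $L$, independently of $K$.
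\end{remark}

The point of the construction is that $\End_t(R)$ can be computed exactly.

\begin{lemma}
\label{lem:End}
Let $0\le t\le L$. Then $u\in\End_t(R)$ if and only if $u$ has range $t$ and
\begin{equation}
\label{eq:arrow}
u_{xy}=u_{xx}\theta-\theta u_{yy}\qquad\text{for every arrow }x\to y.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $u$ has range $t$, and let $f\in B^{xy}_s$ with $s+t\le L$. A nonzero term $u_{xz}f_z$ gives a path from $x$ to $y$ through $z$ of length at most $L+1\le2L$. This path must be the arrow, so $z\in\{x,y\}$. A nonzero term $u_{yz}f_z$ has $z=y$, because $Q$ has no oriented cycle. Since $f_x=-\theta f_y$, we obtain
\begin{equation}
\label{eq:defect}
(uf)_x+\theta(uf)_y=(u_{xy}-u_{xx}\theta+\theta u_{yy})f_y.
\end{equation}

Now let $u\in\End_t(R)$. By \eqref{eq:lines} we have $uA^y_0\subseteq A^y_t$ for all $y$, so $u$ has range $t$. We also have $uB^{xy}_0\subseteq B^{xy}_t$. As $f_y$ takes all values for $f\in B^{xy}_0$, equation \eqref{eq:defect} gives \eqref{eq:arrow}.

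Conversely, let $u$ have range $t$ and satisfy \eqref{eq:arrow}. It suffices to check that $uU^j_s\subseteq U^j_{s+t}$ for all $j$ and $s$. For the chain $C$, this holds because $u$ is block triangular. For the other chains, it is trivial if $s+t>L$, and it follows from the range condition and \eqref{eq:defect} if $s+t\le L$.
\end{proof}

\subsection{Distance and chromatic number}

We begin with the upper bound.

\begin{lemma}
\label{lem:upper}
Let $M=M(Q,L,\theta)$.
\begin{enumerate}
\item We have $\delta(M)\le L+1$.
\item Let $\nu_1,\dots,\nu_c\in\End_K(V)$ have nonzero blocks only at positions $(x,y)$ for which $x\to y$ is an arrow. Suppose that $\nu_j^2=0$ for all $j$ and that $\sum_j(\nu_j)_{xy}=-\theta$ for every arrow $x\to y$. Then $\delta(M)\le2c$.
\end{enumerate}
\end{lemma}

\begin{proof}
A basis of $E$ gives a basis of $V$. Let $\rho$ run over the associated rank-one projections, which have range $0$.

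(1) Each $\rho$ preserves the chain $C$, and every other chain equals $V$ from index $L+1$ on. So $\rho\in\End_{L+1}(R)$, and Lemma~\ref{lem:converse} applies.

(2) By (1), we may assume that $2c\le L$. The mutually inverse operators
\[
w=(1+\nu_1)\cdots(1+\nu_c),\qquad w^{-1}=(1-\nu_c)\cdots(1-\nu_1)
\]
have range $c$. By \eqref{eq:mult}, their diagonal blocks are identities, and $w_{xy}=-\theta$ and $(w^{-1})_{xy}=\theta$ for every arrow $x\to y$. The idempotent $\pi=w\rho w^{-1}$ has range $2c$. By \eqref{eq:mult} again, $\pi_{zz}=\rho_{zz}$ and $\pi_{xy}=\rho_{xx}\theta-\theta\rho_{yy}$. Hence $\pi\in\End_{2c}(R)$ by Lemma~\ref{lem:End}, and we conclude by Lemma~\ref{lem:converse}.
\end{proof}

For the lower bound, we extract a coloring from an arbitrary system of idempotents. The key step is to cancel the last arrow of a family of paths. It is inspired by degree arguments in free algebras, in particular Cohn's weak algorithm \cite{Cohn}.

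\begin{proposition}
\label{prop:coloring}
Let $E=K$, $\theta=1$ and $0\le t\le L$. If $1$ is a sum of orthogonal idempotents $\pi_i\in\End_t(R)$ of rank at most $k$, then $\chi(Q)\le k\cdot4^{t+1}$.
\end{proposition}

\begin{proof}
We split the vertices into $k$ classes, color each class with at most $4^{t+1}$ colors, and show that these colorings are proper.

\smallskip
\emph{Step 1: the classes.}
By Lemma~\ref{lem:End}, the $\pi_i$ have range $t$, so they are triangular. For each vertex $y$, the scalars $(\pi_i)_{yy}$ are therefore orthogonal idempotents of $K$ with sum $1$. Exactly one of them is $1$, say for $i=i(y)$, and the others are $0$. The rank of a triangular idempotent is the number of ones on its diagonal, so the map $y\mapsto i(y)$ takes each value at most $k$ times. Hence $Q_0$ can be partitioned into at most $k$ classes on each of which this map is injective. Fix one class $Z$. It suffices to color the full subquiver on $Z$ with $4^{t+1}$ colors.

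Let $v\in\End_K(V)$ be the matrix whose $z$th row is the $z$th row of $\pi_{i(z)}$ for $z\in Z$, and is zero for $z\notin Z$. It has range $t$, and $v_{zz}=1$ for $z\in Z$. For $y\in Z$, put $f^y=\pi_{i(y)}e_y$. Orthogonality and the choice of $Z$ give
\begin{equation}
\label{eq:fy}
f^y\in A^y_t,\qquad f^y_y=1,\qquad vf^y=e_y.
\end{equation}
If $x\to y$ is an arrow with $x,y\in Z$, then $i(x)\ne i(y)$, and \eqref{eq:arrow} gives
\begin{equation}
\label{eq:minusone}
f^y_x=(\pi_{i(y)})_{xx}-(\pi_{i(y)})_{yy}=-1.
\end{equation}

\smallskip
\emph{Step 2: the colors.}
For $y\in Z$ and $(a,b)\in\{0,\dots,t\}^2$, let
\[
W_y(a,b)=\{f\in A^y_a\mid f_y=1\text{ and }vf\in A^y_b\}.
\]
These sets increase with $(a,b)$. We give $y$ the color
\[
\Sigma_y=\{(a,b)\mid W_y(a,b)\ne\emptyset\}.
\]
This is an upward closed subset of $\{0,\dots,t\}^2$, and there are $\binom{2t+2}{t+1}\le4^{t+1}$ such subsets. Note that $e_y\in W_y(0,t)$, since $v$ has range $t$, and that $f^y\in W_y(t,0)$ by \eqref{eq:fy}.

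Suppose, for a contradiction, that $x\to y$ is an arrow with $x,y\in Z$ and $\Sigma_x=\Sigma_y=\Sigma$. Since $\Sigma$ is upward closed and contains $(0,t)$ and $(t,0)$, it meets every diagonal $a-b=s$ with $-t\le s\le t$. Let $\sigma_s$ be its least element on that diagonal.

\smallskip
\emph{Step 3: all $f\in W_y(\sigma_s)$ have the same coordinate $f_x$.}
Write $\sigma_s=(a,b)$. If the claim fails, a multiple $h$ of the difference of two elements of $W_y(a,b)$ satisfies
\[
h\in A^y_a,\qquad vh\in A^y_b,\qquad h_y=0,\qquad h_x=1.
\]
In particular $a\ge1$. Every vertex $z$ with $1\le d(z,y)\le2t$ has a unique path to $y$ of length at most $2t$. Let $\Gamma$ be the set of those $z$ for which the last arrow of this path is $x\to y$. Then $x\in\Gamma$, and
\begin{equation}
\label{eq:shorter}
d(z,x)\le d(z,y)-1\qquad(z\in\Gamma).
\end{equation}
Write $h=h'+h''$, where $h'$ is supported on $\Gamma$ and $h''$ vanishes on $\Gamma$.

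Suppose that $h_z\ne0$ and $v_{z'z}\ne0$. Then $1\le d(z,y)\le t$ and $d(z',z)\le t$. Concatenating shortest paths gives the unique path from $z'$ to $y$ of length at most $2t$, and it has the same last arrow as the path from $z$. So $z'\in\Gamma$ if and only if $z\in\Gamma$. It follows that $vh'$ is supported on $\Gamma$ and that $vh''$ vanishes on $\Gamma$. In other words, $vh'$ is the restriction of $vh$ to $\Gamma$.

Every vertex of $\Gamma$ has a path to $x$, and $Q$ has no oriented cycle. Hence
\[
(vh)_x=(vh')_x=v_{xx}h_x=1,
\]
and so $b\ge1$. Now \eqref{eq:shorter} shows that $h'\in A^x_{a-1}$ and $vh'\in A^x_{b-1}$. Since $h'_x=1$, we get $(a-1,b-1)\in\Sigma_x=\Sigma$. This contradicts the minimality of $\sigma_s$.

\smallskip
\emph{Step 4: comparing the diagonals.}
Let $\lambda_s$ be the common value of $f_x$ on $W_y(\sigma_s)$. Two lattice points on adjacent diagonals are always comparable. So one of the nonempty sets $W_y(\sigma_s)$ and $W_y(\sigma_{s+1})$ contains the other, and $\lambda_s=\lambda_{s+1}$. However, $\sigma_{-t}=(0,t)$ gives $\lambda_{-t}=(e_y)_x=0$, while $\sigma_t=(t,0)$ gives $\lambda_t=f^y_x=-1$ by \eqref{eq:minusone}. This contradiction shows that the coloring is proper.
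\end{proof}

We can now combine the two bounds.

\begin{theorem}
\label{thm:chromatic}
Let $Q$ be an $L$-sparse quiver and $M=M(Q,L)$.
\begin{enumerate}
\item The module $M$ is well separated.
\item If $0\le\epsilon\le L/2$, then every persistence module that is $\epsilon$-interleaved with $M$ has an indecomposable summand of thickness at least $\chi(Q)/4^{2\epsilon+1}$.
\item We have
\[
\min\left\{\frac L2,\ \frac{\log\chi(Q)-2}{4}\right\}\le\delta(M)\le4\lceil\log\chi(Q)\rceil.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By \eqref{eq:lines} applied to the chain $C$, the module is $\Delta$-separated. Lemma~\ref{lem:upper}(1) gives $2\delta(M)\le2L+2<\Delta$.

(2) Suppose that all indecomposable summands of such a module have thickness at most $k$. Lemma~\ref{lem:idempotents} applies by \eqref{eq:lines}. Proposition~\ref{prop:coloring} with $t=\lfloor2\epsilon\rfloor$ then gives $\chi(Q)\le k\cdot4^{2\epsilon+1}$.

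(3) The lower bound follows from (2), since interval modules have thickness one. For the upper bound, we use the classical passage from vertex colorings to arc colorings (compare \cite{HE}). Color the vertices properly by binary strings of length $\ell=\lceil\log\chi(Q)\rceil$. Label an arrow by the first position at which the strings of its ends differ, together with the bit of its source at that position. There are $2\ell$ labels, and two consecutive arrows never have the same label. For each label $j$, let $\nu_j$ have the entry $-1$ at the arrows with that label and $0$ elsewhere. Then $\nu_j^2=0$, and Lemma~\ref{lem:upper}(2) gives $\delta(M)\le4\ell$.
\end{proof}

\subsection{An example concerning direct summands}
\label{subsec:example}

By the Krull--Schmidt theorem, a summand of an interval-decomposable module is interval-decomposable. The approximate version of this statement is false.

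\begin{example}
\label{ex:summand}
For $n\ge2$, put $L=\lceil\log n\rceil$. Lemma~\ref{lem:girth}, applied to the complete graph on $n$ vertices, gives an $L$-sparse quiver $Q$ with $\chi(Q)=n$ and with $r\le2^{O(\log^2n)}$ vertices. Take $E=K$, and let $M=M(Q,L,1)$ and $M'=M(Q,L,-1)$. Both have thickness $r$, and Theorem~\ref{thm:chromatic} gives
\[
\delta(M)\ge(\log n-2)/4.
\]
On the other hand, $M\oplus M'=M(Q,L,\theta)$ for $\theta=\operatorname{diag}(1,-1)$. In the spirit of Whitehead's lemma, write
\[
-\theta=
\begin{pmatrix}-1&1\\-1&1\end{pmatrix}+
\begin{pmatrix}0&-1\\0&0\end{pmatrix}+
\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
Each of the three matrices has square zero. Let $\nu_j$ have the $j$th matrix as its block at every arrow, and zero blocks elsewhere. Then $\nu_j^2=0$, and Lemma~\ref{lem:upper}(2) gives $\delta(M\oplus M')\le6$.
\end{example}

\begin{corollary}
\label{cor:summand}
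There are grid modules $M$ and $M'$ of arbitrarily large thickness $r$ such that $\delta(M\oplus M')\le6$ and $\delta(M)=\Omega(\sqrt{\log r})$.
\end{corollary}

\begin{remark}
The criterion of \cite{ABENY} computes the total dimension of the non-interval summands of $M$. This is an invariant $\Phi$ satisfying $\Phi(M)\le\Phi(M\oplus M')$. By Corollary~\ref{cor:summand}, no nonnegative invariant with that property is bounded on exactly the same families of modules as $\delta$. This obstruction needs no complexity assumption.
\end{remark}

\section{Algorithms and computational complexity}
\label{sec:complexity}

\subsection{An approximation algorithm}

Theorem~\ref{thm:criterion} leads to the following procedure. Modules $M_R$ with $r=1$ are interval modules, so we assume that $r\ge2$.

\begin{algorithm}[H]
\caption{An interval-decomposable module close to $M$}
\label{alg:main}
\begin{algorithmic}[1]
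\Require $M=M_R$ well separated, of thickness $r\ge2$
\Function{approximateByIntervals}{$M$}
\State Find the largest $\Delta$ for which $M$ has a $\Delta$-separating flag $(F_a)$.\label{line:flag}
\State $\tau\gets0$
\While{some $F_a$ is not the image of a projection in $\End_\tau(R)$}\label{line:test}
  \State $\tau\gets\tau+1$
\EndWhile
\State Choose such projections $P_1,\dots,P_{r-1}$.
\State Build the tree \eqref{eq:children}, and let $\pi_1,\dots,\pi_r$ be the products $XY$ at its leaves.
\State $I_i\gets\{p\ge(0,0)\mid\pi_iR_p=0\}$ for $i=1,\dots,r$
\State \Return $N=\bigoplus_iK_{I_i}$ and $D=\tau\lceil\log r\rceil$
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:algorithm}
On a well separated module $M$ of thickness $r$, Algorithm~\ref{alg:main} uses a number of field operations polynomial in $\|M\|$. It returns an interval-decomposable grid module $N$ and a number $D$ such that
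\[
\delta(M)\le d_I(M,N)\le D\le2\lceil\log r\rceil\,\delta(M).
\]
\end{theorem}

\begin{proof}
The spaces $R_p$ are the kernels of the maps $M(0,0)\to M(p)$. Line~\ref{line:flag} only requires scanning their dimensions along the diagonals of the $m\times m$ grid. Since $M$ is well separated, the value found satisfies $\Delta>2\delta(M)$.

An operator $P$ is a projection onto $F_a$ lying in $\End_\tau(R)$ if and only if
\[
PV\subseteq F_a,\qquad(1-P)F_a=0,\qquad PR_p\subseteq R_{p+\tau}\text{ for all grid vertices }p.
\]
This is a system of $O(m^2r^2)$ linear equations in $r^2$ unknowns, so the test in Line~\ref{line:test} takes polynomially many operations. By Theorem~\ref{thm:criterion}, the loop ends with $\tau\le2\delta(M)<\Delta<m$. The tree has $2r-1$ nodes. Finally, $d_I(M,N)\le D$ by Lemmas~\ref{lem:bisect} and~\ref{lem:converse}.
\end{proof}

\subsection{Hardness of approximation}

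We now show that the logarithm in Theorem~\ref{thm:algorithm} cannot be replaced by a constant unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}
\label{thm:hard}
Let $C\ge1$ and $k\ge1$ be integers. There is a constant $c>0$ such that, over every field, it is NP-hard to distinguish the following two cases for a grid module $M$.
\begin{enumerate}
\item We have $\delta(M)\le c$.
\item Every persistence module $N$ with $d_I(M,N)\le Cc$ has an indecomposable summand of thickness greater than $k$.
\end{enumerate}
In particular, approximating $\delta$ within any constant factor is NP-hard. Both statements hold for well separated modules that are the reduced $0$th homology of a bifiltered graph.
\end{theorem}

\begin{proof}
For an integer $\ell\ge2$, put
\[
\kappa=2^\ell,\qquad b=\binom{\kappa}{\kappa/2},\qquad c=4\ell,\qquad L=2Cc+1.
\]
Here $b>\kappa$, and $b\ge2^{\kappa/2}$ grows doubly exponentially in $\ell$, whereas $L$ grows linearly. So we can fix $\ell$ with $b>k\cdot4^{L+1}$.

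By Theorem~\ref{thm:KOWZ}, it is NP-hard to distinguish $\chi(G)\le\kappa$ from $\chi(G)\ge b$. Given $G$, apply Theorem~\ref{thm:Kun} with $g=4L$, and orient the resulting graph by a total order. We obtain an $L$-sparse quiver $Q$ with $\chi(Q)\le\kappa$ in the first case and $\chi(Q)\ge b$ in the second. The module $M=M(Q,L)$ has the stated form and is computable in polynomial time, by Remark~\ref{rem:graph} and Theorem~\ref{thm:chromatic}(1).

If $\chi(Q)\le\kappa$, then $\delta(M)\le4\ell=c$ by Theorem~\ref{thm:chromatic}(3). Suppose instead that $\chi(Q)\ge b$, and let $d_I(M,N)\le Cc<L/2$. Then $M$ and $N$ are $(L/2)$-interleaved. By Theorem~\ref{thm:chromatic}(2), $N$ has an indecomposable summand of thickness at least $b/4^{L+1}>k$.

The same argument shows that $\delta(M)\ge L/2>Cc$ in the second case. Hence an approximation of $\delta$ within the factor $C$ distinguishes the two cases.
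\end{proof}

\begin{remark}
Let $\calS$ be any class of indecomposables of bounded thickness that contains the interval modules. For example, $\calS$ may consist of all indecomposables of thickness at most $k$. Theorem~\ref{thm:hard} shows that the distance to the class of direct sums of members of $\calS$ is also NP-hard to approximate within any constant factor.
\end{remark}

Letting $L$ grow with the input gives a factor that tends to infinity.

\begin{theorem}
\label{thm:polylog}
Let $0<\gamma<1/8$. Unless NP has randomized quasi-polynomial-time algorithms, no polynomial-time algorithm approximates $\delta(M)$ within the factor $(\log\|M\|)^\gamma$. This holds over every field, and for the same class of modules as in Theorem~\ref{thm:hard}.
\end{theorem}

\begin{proof}
Let $G$ be a graph with $n$ vertices and $\chi=\chi(G)\ge2$. Put $L=\lceil\log n\rceil$. By Lemma~\ref{lem:girth}, we can construct in randomized time $2^{O(\log^2n)}$ an $L$-sparse quiver $Q$ such that $\chi(Q)=\chi$ with probability at least $4/5$. Assume that this equality holds, and let $M=M(Q,L)$. Then $\log\|M\|=O(\log^2n)$, and Theorem~\ref{thm:chromatic}(3) gives
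\[
(\log\chi-2)/4\le\delta(M)\le8\log\chi.
\]

An algorithm as in the statement would return, in time $2^{O(\log^2n)}$, a number $D$ with $\delta(M)\le D\le\alpha\,\delta(M)$, where $1\le\alpha=O((\log n)^{2\gamma})$. The estimate $\hat\chi=\min\{n,2^{\lceil4D\rceil+2}\}$ then satisfies
\[
\chi\le\hat\chi,\qquad\log\hat\chi\le32\alpha\log\chi+3\le35\alpha\log\chi.
\]
If $\hat\chi\le\sqrt n$, then $\hat\chi/\chi\le\sqrt n$. Otherwise $\log\chi\ge(\log n)/(70\alpha)$, and therefore
\[
\hat\chi/\chi\le n/2^{\Omega((\log n)^{1-2\gamma})}.
\]
Choose $\eta>0$ with $3/4+\eta<1-2\gamma$. In both cases, $\hat\chi/\chi\le n/2^{(\log n)^{3/4+\eta}}$ for all large $n$. The claim now follows from Theorem~\ref{thm:KP}.
\end{proof}

\section{Conclusion}

Exact and approximate interval-decomposability behave very differently. The first is decidable in polynomial time and passes to direct summands. The second encodes graph coloring, is NP-hard to estimate within any constant factor, and does not pass to direct summands. These phenomena occur over every field and already in homological degree zero.

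For well separated modules, Theorems~\ref{thm:algorithm} and~\ref{thm:polylog} place the best approximation ratio between $(\log\|M\|)^{\gamma}$, for every $\gamma<1/8$, and $O(\log\|M\|)$, under the stated complexity assumption. We have not determined the exponent. For arbitrary $2$D modules the lower bounds remain valid, but our algorithm does not apply, because it needs a flag that all slightly shifted endomorphisms preserve. Whether $\delta$ has a polylogarithmic approximation without this assumption remains open.

\begin{thebibliography}{99}

\bibitem{AKS} \'A.~J. Alonso, M. Kerber and P. Skraba, \emph{Probabilistic analysis of multiparameter persistence decompositions into intervals}, Proc. SoCG 2024; arXiv:2403.11939.

\bibitem{ABENY} H. Asashiba, M. Buchet, E.~G. Escolar, K. Nakashima and M. Yoshiwaki, \emph{On interval decomposability of 2D persistence modules}, Comput. Geom. 105--106 (2022), 101879.

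\bibitem{AENY} H. Asashiba, E.~G. Escolar, K. Nakashima and M. Yoshiwaki, \emph{On approximation of 2D persistence modules by interval-decomposables}, arXiv:1911.01637.

\bibitem{BS} U. Bauer and L. Scoccola, \emph{Multi-parameter persistence modules are generically indecomposable}, arXiv:2211.15306.

\bibitem{Bj} H.~B. Bjerkevik, \emph{Stabilizing decomposition of multiparameter persistence modules}, arXiv:2305.15550.

\bibitem{BBK} H.~B. Bjerkevik, M.~B. Botnan and M. Kerber, \emph{Computing the interleaving distance is NP-hard}, Found. Comput. Math. 20 (2020), 1237--1271.

\bibitem{BCB} M.~B. Botnan and W. Crawley-Boevey, \emph{Decomposition of persistence modules}, Proc. Amer. Math. Soc. 148 (2020), 4581--4596.

\bibitem{CZ} G. Carlsson and A. Zomorodian, \emph{The theory of multidimensional persistence}, Discrete Comput. Geom. 42 (2009), 71--93.

\bibitem{CIK} A. Chistov, G. Ivanyos and M. Karpinski, \emph{Polynomial time algorithms for modules over finite dimensional algebras}, Proc. ISSAC 1997, 68--74.

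\bibitem{Cohn} P.~M. Cohn, \emph{Free Ideal Rings and Localization in General Rings}, Cambridge University Press, 2006.

\bibitem{DJK} T.~K. Dey, J. Jendrysiak and M. Kerber, \emph{Decomposing multiparameter persistence modules}, arXiv:2504.08119.

\bibitem{DL} T.~K. Dey and M. Lavrenko, \emph{Decomposing persistence modules efficiently in theory and practice}, arXiv:2612.00575.

\bibitem{DX} T.~K. Dey and C. Xin, \emph{Rectangular approximation and stability of 2-parameter persistence modules}, arXiv:2108.07429.

\bibitem{Erd} P. Erd\H{o}s, \emph{Graph theory and probability}, Canad. J. Math. 11 (1959), 34--38.

\bibitem{FV} T. Feder and M.~Y. Vardi, \emph{The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory}, SIAM J. Comput. 28 (1998), 57--104.

\bibitem{HE} C.~C. Harner and R.~C. Entringer, \emph{Arc colorings of digraphs}, J. Combin. Theory Ser. B 13 (1972), 219--225.

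\bibitem{KP} S. Khot and A.~K. Ponnuswami, \emph{Better inapproximability results for MaxClique, chromatic number and Min-3Lin-Deletion}, Proc. ICALP 2006, 226--237.

\bibitem{KOWZ} A. Krokhin, J. Opr\v{s}al, M. Wrochna and S. \v{Z}ivn\'y, \emph{Topology and adjunction in promise constraint satisfaction}, SIAM J. Comput. 52 (2023), 38--79; arXiv:2003.11351.

\bibitem{Kun} G. Kun, \emph{Constraints, MMSNP and expander relational structures}, Combinatorica 33 (2013), 335--347; arXiv:0706.1701.

\bibitem{Les} M. Lesnick, \emph{The theory of the interleaving distance on multidimensional persistence modules}, Found. Comput. Math. 15 (2015), 613--650.

\bibitem{LCB} D. Loiseaux, M. Carri\`ere and A.~J. Blumberg, \emph{Multi-parameter module approximation: an efficient and interpretable invariant for multi-parameter persistence modules with guarantees}, arXiv:2206.02026.

\end{thebibliography}

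\end{document}
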